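\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\scrS}{{\mathscr S}}
\newcommand{\scrT}{{\mathscr T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
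\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\defi}[1]{\textsf{#1}}

\title[Quadratic points without Schinzel's hypothesis]{Quadratic points on quartic del Pezzo surfaces with a rational singular quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quartic del Pezzo surface over a number field $k$ that lies on a singular quadric defined over $k$. We prove unconditionally that the Brauer-Manin obstruction controls both the existence and the approximation of quadratic points on $X$. We also produce quadratic points, under an explicit local condition, when the singular quadrics containing $X$ form Galois orbits of sizes $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

A \defi{quadratic point} on a variety over a field $k$ is a point defined over an extension of degree at most $2$. Let $k$ be a number field and let $X\subset\PP^n_k$, $n\ge4$, be a smooth complete intersection of two quadrics. Creutz and Viray proved that $X$ has a $0$-cycle of degree $2$ \cite[Theorem 1.1]{CV}. Assuming Schinzel's hypothesis, they obtained a quadratic point when $n\ge5$, and also when $n=4$ and a parity condition holds \cite[Theorem 1.2]{CV}. Colliot-Th\'el\`ene later removed Schinzel's hypothesis for $n\ge5$ \cite{CT24}. This paper concerns the remaining case $n=4$, where $X$ is a del Pezzo surface of degree $4$ and quadratic points need not exist \cite{CV2}.

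The singular members of the pencil of quadrics containing $X\subset\PP^4_k$ are parameterized by a reduced subscheme $\scrS\subset\PP^1$ of degree $5$. The \defi{type} of $X$ is the partition of $5$ given by the degrees of the closed points of $\scrS$. For $s\in\scrS$ the quadric $\calQ_s$ has rank $4$, and we write $\eps_s\in\kk(s)^\times/\kk(s)^{\times2}$ for its discriminant. Let $\pi\colon\calG\to\PP^1$ be the variety of lines on the members of the pencil. It is a smooth projective model of $\Sym^2(X)$, and it has a rational point exactly when $X$ has a quadratic point. Our main result is the following.

\begin{theorem}\label{thm:density}
Let $X\subset\PP^4_k$ be a smooth complete intersection of two quadrics over a number field $k$. If $X$ lies on a singular quadric defined over $k$, then $\calG(k)$ is dense in $\calG(\A_k)^{\Br}$.
\end{theorem}

The singular quadric is not assumed to have a smooth rational point, and $X$ is not assumed to be everywhere locally solvable. The theorem covers five of the seven types. The next result records what it gives for each of them, together with a result for a sixth type.

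\begin{theorem}\label{thm:main}
Let $X\subset\PP^4_k$ be a smooth complete intersection of two quadrics over a number field $k$. Then $X$ has a quadratic point in each of the following cases.
\begin{enumerate}
\item\label{case:always} $X$ has type $(4,1)$, $(3,1,1)$, $(2,1,1,1)$ or $(1,1,1,1,1)$.
\item\label{case:221} $X$ has type $(2,2,1)$ and $\calG(\A_k)^{\Br}\neq\emptyset$.
\item\label{case:32} $X$ has type $(3,2)$, and the point $\scrT\in\scrS$ of degree $2$ has the following property: for every prime $v$ of $k$ with $\Norm_{\kk(\scrT)/k}(\eps_\scrT)\in k_v^{\times2}$, the number of primes of $\kk(\scrT)$ above $v$ at which $\calQ_\scrT$ has no smooth local point is even.
\end{enumerate}
\end{theorem}

The parity condition of \cite[Theorem 1.2(5)]{CV} implies that $\calG(\A_k)^{\Br}\ne\emptyset$ \cite[Section 6]{CV}. Over number fields, that theorem therefore holds without any conjecture whenever $\scrS(k)\neq\emptyset$. The hypothesis in case~\eqref{case:221} is necessary, and it can fail \cite[Theorem 1]{CW}. The hypothesis in case~\eqref{case:32} holds, for instance, if $\calQ_\scrT$ has a smooth $\kk(\scrT)$-point. It cannot be omitted, since the examples of \cite{CV2} have type $(3,2)$.

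One expects the conclusion of Theorem~\ref{thm:density} to hold for every $X$. We do not prove this: we obtain nothing for type $(5)$, and only case~\eqref{case:32} above for type $(3,2)$. See Section~\ref{sec:open}.

\subsection{Earlier work}
Under Schinzel's hypothesis, $\calG(k)$ is always dense in $\calG(\A_k)^{\Br}$ by a theorem of Serre on pencils of Severi-Brauer varieties \cite[Theorem 4.2]{CTSD}. Unconditionally, this is known for type $(1,1,1,1,1)$ through theorems on linear patterns of primes, by Harpaz, Skorobogatov and Wittenberg over $\Q$ \cite{HSW} and by Kai in general \cite{Kai}. Work of Achenjang and Woo \cite{AW} applies to type $(2,1,1,1)$ when $k=\Q$ and the point of degree $2$ is imaginary. In another direction, a theorem of Colliot-Th\'el\`ene and Scavia \cite{CTSc} gives a quadratic point when $X$ has Picard rank at least $2$. The introduction of \cite{CW} surveys these results and the situation over global function fields.

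Closest to the present paper is the work of Creutz and Wilkinson \cite{CW}. They proved that $\calG(\A_k)^{\Br}\neq\emptyset$ when $\#\scrS(k)\ge2$, and asked whether two rational singular quadrics can be used to construct a quadratic point over a number field. Theorem~\ref{thm:main}\eqref{case:always}, which relies on their result for type $(2,1,1,1)$, shows that such a point always exists.

\subsection{Outline of the proof of Theorems~\ref{thm:density} and~\ref{thm:main}}
A standard descent (Section~\ref{sec:descent}) reduces both theorems to the Hasse principle, with approximation, for a system of norm equations. The system defines an intersection of three quadrics in $\PP^9$. For a pencil of Severi-Brauer varieties with only four degenerate fibers one gets instead an intersection of two quadrics $Y\subset\PP^7$, as in Colliot-Th\'el\`ene's treatment of conic bundles of degree $4$ \cite{CT90}, and there the Hasse principle is known.

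Suppose that $\scrS(k)\neq\emptyset$. We then need a point of such a $Y$ at which one further quadratic form takes a value that is a norm. The key observation (Section~\ref{sec:pencils}) is that, because our Severi-Brauer varieties come from a pencil of quadrics, one of the quadrics containing $Y$ contains rational planes. Consequently a rational point of $Y$ lies on a large family of conics in $Y$. Over each conic the remaining norm equation defines a Ch\^atelet surface. In Section~\ref{sec:norm} we choose the conic so that this surface is everywhere locally solvable and satisfies the Hasse principle. For type $(3,2)$ the same argument applies, with $Y$ a quadric in $\PP^5$ and lines in place of conics. The local hypothesis is what guarantees that these lines exist.

Conics on intersections of two quadrics in $\PP^7$ were used by Heath-Brown \cite{HB} and Colliot-Th\'el\`ene \cite{CT24} to prove the Hasse principle for those varieties. Computations of Clifford invariants related to those of Section~\ref{sec:pencils} appear in \cite[Section 3]{CW} and \cite[Section 5]{Wei}.

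\subsection*{Notation}
Throughout, $k$ is a number field, primes of $k$ include the archimedean ones, and $\A_k$ is the adele ring. For a $k$-variety $Z$, the image of $\Br(k)$ in $\Br(Z)$ is denoted $\Br_0(Z)$. If $L$ is an \'etale algebra, $\eps\in L^\times$ and $z=(z_1,z_2)\in L^2$, we put $N_\eps(z)=z_1^2-\eps z_2^2$. This is the norm form of $L[\sqrt\eps]$ over $L$.

We write $\HH$ for the hyperbolic plane. The Clifford invariant $c(q)$ of a nondegenerate quadratic form $q$ is the Brauer class of its Clifford algebra if the rank is even, and of its even Clifford algebra if the rank is odd. It depends only on the Witt class of $q$. Let $I$ denote the fundamental ideal of the Witt ring. Then $c(q)$ is unchanged by scaling if $q$ has odd rank or lies in $I^2$, and $c(q\perp\psi)=c(q)+c(\psi)$ for $\psi\in I^2$ \cite[Chapter V]{Lam}. The transfer along a finite \'etale algebra preserves $I^2$, where it corresponds under $c$ to corestriction \cite{Arason}.

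\section{Pencils of quadrics and trace forms}\label{sec:pencils}

Let $q_t=q_0+tq_\infty$ be a pencil of quadratic forms defining $X$.

\subsection{The variety of lines}
We collect the results of Creutz and Viray that we need. Suppose that $\infty\notin\scrS$ and that $\scrT\subset\scrS$ is a subscheme of degree $2$, defined by a monic polynomial $g$, such that $\eps_\scrT$ has square norm. Then $\eps_\scrT$ is represented by an element $e$ of the ground field. With $\rho$ the nondegenerate part of $q_\scrT$, set
\[
\beta_\scrT=\pi^*(e,g(t))\in\Br(\calG),\qquad \calC_\scrT=\Cor_{\kk(\scrT)/k}\,c(\rho)\in\Br(k).
\]
We use the same notation over extensions of $k$, in particular over completions at which the norm of $\eps_\scrT$ becomes a square.

\begin{prop}[{\cite[Propositions 4.2, 4.4 and 5.1, Corollaries 4.6 and 5.2, Lemma 5.11]{CV}}]\label{prop:CV}\hfill
\begin{enumerate}
\item\label{CV:geom} The variety $\calG$ is smooth, projective and geometrically integral, and $\calG(k)\ne\emptyset$ if and only if $X$ has a quadratic point. Away from $\scrS$ the map $\pi$ is smooth and $\calG_t$ is a Severi-Brauer threefold of class $c(q_t)$. The class of the generic fiber has residue $\eps_s$ at $s\in\scrS$, and $\eps_\scrS$ has square norm.
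\item\label{CV:local} We have $\calG(k_v)\ne\emptyset$ for every prime $v$.
\item\label{CV:Br} The group $\Br(\calG)/\Br_0(\calG)$ is finite and generated by the classes $\beta_\scrT$.
\item\label{CV:value} If $\scrT\subset\scrS_{k_v}$ has degree $2$, and $\eps_\scrT$ has square norm but is not a square, then there is a point $y\in\calG(k_v)$ with $\beta_\scrT(y)=\calC_\scrT$.
\end{enumerate}
\end{prop}

\subsection{Normal forms}\label{sec:normal}
Let $f$ be a monic separable polynomial of degree $r$, let $L=k[T]/\langle f\rangle$, and let $\theta\in L$ be the class of $T$. By Euler's formula, the linear form $s_f(x)=\Tr_{L/k}(x/f'(\theta))$ satisfies
\begin{equation}\label{eq:Euler}
s_f(\theta^j)=0\quad(0\le j\le r-2),\qquad s_f(\theta^{r-1})=1.
\end{equation}
For $\gamma\in L^\times$ let $[\gamma]_f$ be the quadratic form $x\mapsto s_f(\gamma x^2)$ on $L$. By \eqref{eq:Euler} its determinant is $(-1)^{r(r-1)/2}\Norm_{L/k}(\gamma)$.

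It is well known that a pencil $p_0+tp_\infty$ in $r$ variables whose determinant is a nonzero constant multiple of $f(t)$ is isomorphic to $[\eta(t-\theta)]_f$ for some $\eta\in L^\times$. Indeed, the operator $-p_\infty^{-1}p_0$ is self-adjoint for $p_\infty$ and makes the underlying space a free $L$-module of rank one. Over the field generated by a root $\theta_i$ of $f$, the pencil splits off the summand $\langle\eta(\theta_i)(t-\theta_i)/f'(\theta_i)\rangle$. Comparing determinants shows that the nondegenerate part of the member at $t=\theta$ has determinant $(-1)^{r(r-1)/2}\Norm_{L/k}(\eta)\,\eta$.

\emph{From now on, assume that $\scrS$ has a closed point $\scrT$ of degree at most $2$.} Put $F=\kk(\scrT)$ and $r=5-[F:k]$. Choose the coordinate $t$ so that $\scrS-\scrT\subset\A^1$, and so that $\scrT=\infty$ if $r=4$. Let $f$ be the monic polynomial of degree $r$ defining $\scrS-\scrT$, with $L$ and $\theta$ as above. Choose representatives $\eps\in L^\times$ of $\eps_{\scrS-\scrT}$ and $\eps'\in F^\times$ of $\eps_\scrT$, and put
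\[
d=\Norm_{L/k}(\eps),\qquad \phi_t=[\eps(t-\theta)]_f .
\]
Modulo squares, $d$ is also the norm of $\eps'$.

Suppose that $r=4$. The vertex of $\calQ_\infty$ does not lie on $X$, so it splits off and $q_t\simeq[\eta(t-\theta)]_f\perp\langle a_0\rangle$ for some $\eta\in L^\times$ and $a_0\in k^\times$. Then $\eps\equiv a_0\Norm_{L/k}(\eta)\eta$ modulo squares. After scaling the pencil by $a_0\Norm_{L/k}(\eta)$ we have
\begin{equation}\label{eq:nf4}
q_t\simeq\phi_t\perp\langle d\rangle .
\end{equation}

Suppose that $r=3$. Let $\tau\in F$ be the coordinate of $\scrT$ and let $g$ be its minimal polynomial. Apply the description above to the polynomial $fg$ and scale the pencil by the norm of $\eta$. This gives
\begin{equation}\label{eq:nf3}
q_t\simeq\left[\frac{\eps(t-\theta)}{g(\theta)}\right]_f\perp\left[\frac{\eps'(t-\tau)}{f(\tau)}\right]_g .
\end{equation}

\subsection{Two computations in the Witt group}
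Let $K/k$ be a field extension and let $t\in(\A^1-\scrS)(K)$. Consider the quadratic form of rank $2r$ over $K$ given by
\[
\Phi_t(z)=s_f\bigl((t-\theta)N_\eps(z)\bigr),\qquad\text{so that}\qquad \Phi_t\simeq[t-\theta]_f\perp-\phi_t .
\]

\begin{lemma}\label{lem:witt4}
If $r=4$ and $\calG_t(K)\neq\emptyset$, then $\Phi_t\simeq3\HH\perp\langle-1,d\rangle$.
\end{lemma}
\begin{proof}
By \eqref{eq:Euler}, the vector $1$ is isotropic for $[t-\theta]_f$, while $\theta$ is orthogonal to $1$ and has value $-1$. The determinant is $f(t)$, so $[t-\theta]_f\simeq\HH\perp\langle-1,f(t)\rangle$. The form $q_t$ has Witt index $2$ by hypothesis and determinant $f(t)$ by \eqref{eq:nf4}. Hence $q_t\simeq2\HH\perp\langle f(t)\rangle$, and Witt cancellation gives $\phi_t\simeq\HH\perp\langle-d,f(t)\rangle$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:witt3}
Suppose that $r=3$.
\begin{enumerate}
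\item\label{w3:a} We have $\Phi_t\simeq\HH\perp\langle f(t)\rangle\perp-\phi_t$, and $\langle f(t)\rangle\perp-\phi_t$ has determinant $d$.
\item\label{w3:b} If $d\in K^{\times2}$ and $e\in K^\times$ represents $\eps'$, then
\[
c(q_t)=c(\phi_t)+(e,g(t))+\calC_\scrT\quad\text{in }\Br(K).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The form $[t-\theta]_f$ vanishes at $1$ and has determinant $-f(t)$, while $\phi_t$ has determinant $-df(t)$. This proves \eqref{w3:a}.

For \eqref{w3:b} we extend scalars to $K$, keeping the names $L$ and $F$ for the resulting \'etale algebras. The quartic $m(T)=(T-\theta)(T-t)g(T)\in L[T]$ is separable. By \eqref{eq:Euler} the form $[1]_m$ over $L$ vanishes on the span of $1$ and $T$, so it is hyperbolic. Decomposing it according to the factors of $m$, we find that
\[
\left\langle\frac{\theta-t}{g(\theta)}\right\rangle\perp\left\langle\frac{t-\theta}{g(t)}\right\rangle\perp\Tr_{F\otimes L/L}\left\langle\frac{(\tau-\theta)(\tau-t)}{g'(\tau)}\right\rangle
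\]
is hyperbolic. Multiply by $-\eps$ and apply $s_f$. With $\mu=(t-\tau)/g'(\tau)$ we obtain the relation
\[
[\eps(t-\theta)/g(\theta)]_f-g(t)\phi_t+\Tr_{F/K}(\mu\phi_\tau)=0
\]
in the Witt group of $K$. Together with \eqref{eq:nf3} this gives the equality of Witt classes
\begin{equation}\label{eq:wittid}
q_t=g(t)\phi_t-\Tr_{F/K}(\mu\rho),\qquad\text{where }\rho=\phi_\tau\perp\langle-ef(\tau)\rangle .
\end{equation}
Evaluating \eqref{eq:nf3} at the conjugate $\bar\tau$ of $\tau$ shows that $\rho$ is the nondegenerate part of $q_{\bar\tau}$. Thus $\rho$ has discriminant $e$ and $\Cor_{F/K}c(\rho)=\calC_\scrT$.

Write $\rho=\langle1,-e\rangle+\psi$ in the Witt group of $F$. Then $\psi\in I^2$ and $c(\psi)=c(\rho)$, and
\[
\Tr_{F/K}(\mu\rho)=[t-\tau]_g\otimes\langle1,-e\rangle+\Tr_{F/K}(\mu\psi).
\]
Both terms on the right lie in $I^2$. The first has Clifford invariant $(e,g(t))$, because $[t-\tau]_g$ has determinant $-g(t)$. The second has Clifford invariant $\calC_\scrT$. Now take Clifford invariants in \eqref{eq:wittid}.
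\end{proof}

\section{A Hasse principle for a system of norm equations}\label{sec:norm}

In this section $L=k[\theta]=k[T]/\langle f\rangle$ is any \'etale algebra of degree $r\in\{3,4\}$ and $F/k$ is a field extension of degree $5-r$. If $r=4$ put $\lambda(a,b)=b$. If $r=3$ we are given a generator $\tau$ of $F$ with $f(\tau)\ne0$, and we put $\lambda(a,b)=a-b\tau$. For $\eps,\delta\in L^\times$ and $\eps',\delta'\in F^\times$, let $W$ be the $k$-variety with coordinates $(a,b,z,z')\in k^2\times L^2\times F^2$ defined by
\begin{equation}\label{eq:W}
a-b\theta=\delta N_\eps(z),\qquad\lambda(a,b)=\delta'N_{\eps'}(z'),\qquad N_\eps(z)\text{ and }N_{\eps'}(z')\text{ invertible}.
\end{equation}
On the $k$-vector space $M=L^2$ define the quadratic forms $Q_j(z)=s_f(\theta^j\delta N_\eps(z))$.

\begin{theorem}\label{thm:norm}
Suppose that $Q_0$ has Witt index at least $r-1$. Let $(a_v,b_v,z_v,z_v')\in W(k_v)$ be given for every prime $v$, and let $S$ be a finite set of primes. Then there is a point $(a,b,z,z')\in W(k)$ with $(a,b)$ arbitrarily close to $(a_v,b_v)$ for all $v\in S$.
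\end{theorem}

By \eqref{eq:Euler}, the element $\delta N_\eps(z)$ has the form $a-b\theta$ if and only if $z$ lies on the affine cone $\widehat Y$ over
\[
Y=V(Q_0,\dots,Q_{r-3})\subset\PP(M)=\PP^{2r-1}.
\]
In that case $b=-Q_{r-2}(z)$ and $a=Q_{r-1}(z)-\Tr_{L/k}(\theta)Q_{r-2}(z)$. Substituting these expressions into $\lambda(a,b)/\delta'$ gives a quadratic form $\Lambda$ on $M$ with coefficients in $F$, namely
\begin{equation}\label{eq:Lambda}
\delta'\Lambda=\begin{cases}-Q_2&\text{if }r=4,\\ Q_2+(\tau-\Tr_{L/k}\theta)\,Q_1&\text{if }r=3.\end{cases}
\end{equation}
Let $\widehat Y^\circ\subset\widehat Y$ be the open subset where $N_\eps(z)$ is invertible. Call an element of $F$, or of $F\otimes k_v$, a \defi{norm} if it is an invertible value of $N_{\eps'}$. The local norms form an open subgroup containing the squares. Our task is to find $z\in\widehat Y^\circ(k)$, close to $z_v$ for $v\in S$, such that $\Lambda(z)$ is a norm.

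\subsection{Geometry of $Y$}
Over an algebraic closure there are coordinates $x_1,y_1,\dots,x_r,y_r$ on $M$ in which $Q_j=\sum_i\theta_i^jx_iy_i$, where the $\theta_i$ are the roots of $f$. The element $N_\eps(z)$ is invertible exactly when all coordinates of $z$ are nonzero.

\begin{lemma}\label{lem:geometry}
Let $\theta_1,\dots,\theta_r$ be distinct elements of an algebraically closed field of characteristic not $2$, where $r\in\{3,4\}$. Let $Q_j=\sum_i\theta_i^jx_iy_i$, let $Y=V(Q_0,\dots,Q_{r-3})\subset\PP^{2r-1}$, and let $H$ be a hyperplane.
\begin{enumerate}
\item\label{g:Y} The scheme $Y$ is an integral complete intersection and is not a cone. It is smooth at every point whose coordinates are all nonzero.
\item\label{g:H} The scheme $Y\cap H$ is an integral complete intersection on which $Q_{r-2}$ does not vanish identically.
\item\label{g:D} If all coefficients in the equation of $H$ are nonzero, then the scheme $Y\cap H\cap V(Q_{r-2})$ is integral.
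\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Z\subset\PP^N$ is cut out by $j<N$ forms, and that the locus in $Z$ where their differentials are dependent has dimension at most $N-j-2$. Then $Z$ is a complete intersection that is regular in codimension $1$. It is therefore normal and connected, hence integral. We apply this criterion three times.

Let $B$ be the polar form of $Q_0$, and let $\theta$ be the operator multiplying $x_i$ and $y_i$ by $\theta_i$. The differential of $Q_j$ at $z$ is $B(\theta^jz,\cdot)$. Write $H=V(B(w,\cdot))$.

\textbf{\eqref{g:Y}:} For $r=3$, $Y$ is a smooth quadric. For $r=4$ the differentials are dependent only at eigenvectors of $\theta$, and the only eigenvectors on $Y$ are the eight coordinate points. Finally, $Y$ is not a cone because it spans $\PP^{2r-1}$ and lies on a smooth quadric.

\textbf{\eqref{g:H}:} For $r=3$, $Y\cap H$ is a quadric of rank at least $4$. For $r=4$ the differentials are dependent at $z$ only if $p(\theta)z$ is a multiple of $w$ for some nonzero polynomial $p$ of degree at most $1$. The $p$ for which $p(\theta)$ is invertible contribute at most a curve, and each $p=T-\theta_i$ contributes at most a plane. Since $N-j=4$, the criterion applies.

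If $Q_{r-2}$ vanished on $Y\cap H$, it would lie in the ideal generated by the defining equations. Then $\sum_ip(\theta_i)x_iy_i$ would be divisible by a linear form for some monic $p$ of degree $r-2$. This is impossible, as such a form has rank at least $4$.

\textbf{\eqref{g:D}:} Here $N-j=r-1$, and all coordinates of $w$ are nonzero. The differentials are dependent at $z$ only if $p(\theta)z=\nu w$ for some scalar $\nu$ and some nonzero $p$ of degree at most $r-2$.

If $\nu\ne0$, then $p(\theta)$ is invertible and $z$ is proportional to $p(\theta)^{-1}w$. The equation $Q_0(z)=0$ reads $\sum_ix_i(w)y_i(w)/p(\theta_i)^2=0$. This is a nontrivial condition on $p\in\PP^{r-2}$, because the left side has a pole along $p(\theta_1)=0$.

If $\nu=0$, then $z$ is supported on at most $r-2$ indices, and the equations $Q_j(z)=0$ force $x_iy_i=0$ for all $i$. In both cases we obtain a locus of dimension at most $r-3$, so the criterion applies.
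\end{proof}

\begin{cor}\label{cor:local}
For all but finitely many primes $v$ the following holds. For every hyperplane $H\subset\PP(M)_{k_v}$, the variety $Y\cap H$ has a smooth $k_v$-point at which $\Lambda$ is a norm.
\end{cor}
\begin{proof}
We first observe that Lemma~\ref{lem:geometry} applies with any conjugate of $\Lambda$ in the role of $Q_{r-2}$. For $r=4$ this is clear from \eqref{eq:Lambda}. For $r=3$ we have $\delta'\Lambda=\sum_i\vartheta_ix_iy_i$ with $\vartheta_i=\theta_i^2+(\tau-\Tr\theta)\theta_i$, and
\[
\vartheta_i-\vartheta_j=(\theta_i-\theta_j)(\tau-\theta_l)\ne0\qquad\text{for }\{i,j,l\}=\{1,2,3\}.
\]
So we may apply the lemma to the $\vartheta_i$, which does not change $Y=V(Q_0)$.

The same holds after reduction modulo $v$, for all but finitely many $v$. For such $v$, scale the equation of $H$ to be primitive. By Lemma~\ref{lem:geometry}\eqref{g:H}, the reduction of $Y\cap H$ is a geometrically integral complete intersection on which $\Norm_{F/k}\Lambda$ does not vanish identically. All degrees involved are bounded independently of $v$ and $H$. The Lang-Weil estimates therefore give a smooth point with $\Norm_{F/k}\Lambda\ne0$ as soon as the size of the residue field exceeds an absolute constant. By Hensel's lemma it lifts to a smooth $k_v$-point at which $\Lambda$ is a unit. For all but finitely many $v$, units are norms.
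\end{proof}

\begin{cor}\label{cor:integral}
Let $w\in M$ with $N_\eps(w)\in L^\times$, and let $H$ be the hyperplane orthogonal to $w$ with respect to $Q_0$. Then $D=Y\cap H\cap V(\Norm_{F/k}\Lambda)$ is an integral $k$-scheme.
\end{cor}
\begin{proof}
All coefficients of $H$ are nonzero in the coordinates $x_i,y_i$. For $r=4$ the result is Lemma~\ref{lem:geometry}\eqref{g:D}.

For $r=3$ that lemma, applied as in the previous proof, shows that $D$ is geometrically the sum of two prime divisors on $Y\cap H$. They are cut out by $\Lambda$ and its conjugate, and are exchanged by the Galois group. It remains to see that they are distinct. If not, the two forms would be proportional on $Y\cap H$. Since $\tau\notin k$, a nonzero linear combination of $Q_0,Q_1,Q_2$ would then be divisible by the equation of $H$. But the only combinations of rank at most $2$ are the multiples of the $x_iy_i$, and $H$ is not a coordinate hyperplane.
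\end{proof}

\subsection{Norm equations with at most four degenerate fibers}
The main arithmetic input is the following theorem. The Hasse principle in this generality is due to Molyakov \cite[Th\'eor\`eme 3.8]{Mol}, and weak approximation is due to Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[Theorem 3.11]{CTSSD}.

\begin{theorem}\label{thm:P7}
Let $Z\subset\PP^7_k$ be a geometrically integral complete intersection of two quadrics that is not a cone. Then every smooth proper model of $Z$ satisfies the Hasse principle and weak approximation.
\end{theorem}

\begin{cor}\label{cor:Y}
For any $L$ of degree $3$ or $4$ as above and any $\eps,\delta\in L^\times$, the variety $\widehat Y^\circ$ satisfies the Hasse principle and weak approximation.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:geometry}\eqref{g:Y}, it is a $\G_m$-torsor over a smooth dense open subset of $Y$, and $Y$ is either a smooth quadric or a variety to which Theorem~\ref{thm:P7} applies.
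\end{proof}

When $F=k$, the next lemma is the theorem of \cite{CTSSD} on Ch\^atelet surfaces defined by an irreducible quartic.

\begin{lemma}\label{lem:chatelet}
Let $\Psi\in F[u_0,u_1]$ be a binary form such that $\Norm_{F/k}\Psi$ is an irreducible quartic over $k$. Suppose that for every prime $v$ we are given $u_v\in k_v^2$ such that $\Psi(u_v)$ is a norm. Then for any finite set $S$ of primes there is $u\in k^2$, arbitrarily close to $u_v$ for $v\in S$, such that $\Psi(u)$ is a norm.
\end{lemma}
\begin{proof}
Write $\Psi=c_0\Norm_{E/F}(u_0-\xi u_1)$, where $c_0\in F^\times$ and $E=F(\xi)=k(\xi)$ is a quartic field extension of $k$. As $c_0$ is a local norm at almost all primes, we may assume that $u_v=(1,0)$ for almost all $v$. Then $\alpha=(u_{v,0}-\xi u_{v,1})_v$ is an idele of $E$.

Let $\chi$ be the idele class character of $F$ attached to $F(\sqrt{\eps'})$. By hypothesis $\chi(c_0\Norm_{E/F}\alpha)=1$, and $\chi(c_0)=1$ by reciprocity. So $\alpha$ is killed by $\chi\circ\Norm_{E/F}$, which is the character attached to $E(\sqrt{\eps'})/E$. By class field theory, $\alpha$ is the product of an element $\delta_E\in E^\times$ and the norm of an idele. In other words, the equation
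\[
u_0-\xi u_1=\delta_EN_{\eps'}(z),\qquad z\in E^2,
\]
has a solution with $u=u_v$ over every $k_v$. By Corollary~\ref{cor:Y}, applied to $E=k[\xi]$, it has a solution over $k$ with $u\ne0$ and $u$ close to $u_v$ for $v\in S$.

For any such solution, local or global, $\Psi(u)$ is $c_0\Norm_{E/F}(\delta_E)$ times a norm. The local solutions show that $c_0\Norm_{E/F}(\delta_E)$ is everywhere locally a norm. By the Hasse norm theorem it is a norm, and hence so is $\Psi(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:norm}}
We will use Hilbert's irreducibility theorem in the following form \cite{Ekedahl}. Let $Z$ be a smooth $k$-rational variety and fix an irreducible binary form over $\kk(Z)$. Then for any finite set $S'$ of primes, the points of $Z(k)$ at which the form has irreducible specialization are dense in $\prod_{v\in S'}Z(k_v)$.

Enlarge $S$ so that it is nonempty and contains the exceptional primes of Corollary~\ref{cor:local}. By Corollary~\ref{cor:Y} there is $w\in\widehat Y^\circ(k)$ close to $z_v$ for $v\in S$. In particular, $\Lambda(w)$ is nonzero and is a norm at all $v\in S$. Let $S'$ be the set of primes at which $\Lambda(w)$ is not a norm. It is finite and disjoint from $S$.

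Let $B$ be the polar form of $Q_0$ and let $H=V(B(w,\cdot))$. For each $v\in S'$, Corollary~\ref{cor:local} gives a vector $w_v$ representing a smooth $k_v$-point of $Y\cap H$ such that $\Lambda(w_v)$ is a norm. We will construct a rational curve in $Y\cap H$ that passes through $w$ and close to each $w_v$.

Choose a complement $M'$ to $kw$ in $w^\perp$, and let $Y'\subset\PP(M')$ be the quadric defined by $Q_0$. It is smooth of dimension $2r-4$, and by hypothesis $Q_0|_{M'}$ has Witt index at least $r-2$.

\subsubsection*{The case $r=3$}
Here $Y\cap H$ is the cone with vertex $w$ over the $k$-rational quadric surface $Y'$. For $x\in Y'$ put $\Psi_x(u_0,u_1)=\Lambda(u_0w+u_1x)$. The scheme $D$ of Corollary~\ref{cor:integral} is integral and avoids $w$, and its fiber over $x$ is cut out by $\Norm_{F/k}\Psi_x$. So this quartic is irreducible when $x$ is the generic point of $Y'$.

Choose $x\in Y'(k)$, close to the projection of $w_v$ for all $v\in S'$, such that $\Norm_{F/k}\Psi_x$ is irreducible. For $v\notin S'$ the value $\Psi_x(1,0)=\Lambda(w)$ is a norm. For $v\in S'$ the $k_v$-span of $w$ and $x$ contains a vector close to $w_v$, at which $\Lambda$ is a norm. Lemma~\ref{lem:chatelet} now gives $z=u_0w+u_1x\in\widehat Y(k)$, close to $w$ at all $v\in S$, such that $\Lambda(z)$ is a norm.

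\subsubsection*{The case $r=4$}
Put $h(x)=B(\theta w,x)$. Then $h(w)=2Q_1(w)=0$. For $x\in M'$ and a scalar $\nu$ we have
\[
Q_0(\nu w+x)=Q_0(x),\qquad Q_1(\nu w+x)=\nu h(x)+Q_1(x).
\]
So the quadratic map
\[
\sigma(x)=Q_1(x)\,w-h(x)\,x
\]
sends the affine cone over $Y'$ to $\widehat Y$. It induces an isomorphism $Y'-V(h)\to(Y\cap H)-V(h)$, inverse to projection from $w$. Consider the quartic form $R=\Lambda\circ\sigma$ on $M'$, and note that
\begin{equation}\label{eq:Ronh}
R(x)=Q_1(x)^2\Lambda(w)\qquad\text{whenever }h(x)=0.
\end{equation}

We claim that $D'=Y'\cap V(R)$ is an integral divisor on $Y'$. We have $\theta w\in w^\perp$ and $Q_0(\theta w)=Q_2(w)\neq0$, so $Y'\cap V(h)$ is a smooth quadric threefold. If $Q_1$ vanished on it, then $Q_1-\nu Q_0$ would vanish on the $6$-dimensional space $\langle w,\theta w\rangle^\perp$ for some $\nu$. This is impossible for a form of rank at least $6$ in $8$ variables. By \eqref{eq:Ronh}, $R$ does not vanish identically on $Y'\cap V(h)$. Hence $D'$ is a divisor with no component in $V(h)$. Away from $V(h)$ it is isomorphic to an open subscheme of $D$, so the claim follows from Corollary~\ref{cor:integral}.

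Let $\calL$ be the variety of lines on the quadric fourfold $Y'$. It is a projective homogeneous space of a special orthogonal group. It has a $k$-point because $Q_0|_{M'}$ has Witt index at least $2$, so it is $k$-rational. The lines through any point of $Y'$ form a smooth quadric surface. Therefore the incidence scheme $\{(x,\ell)\in D'\times\calL: x\in\ell\}$ is integral, and so is its generic fiber over $\calL$. This says that the restriction of $R$ to the generic line is irreducible.

Let $v\in S'$. As $w_v$ is a smooth point of the geometrically integral variety $Y\cap H$, we may move it slightly and assume that $h(w_v)\ne0$. Its projection $x_v\in Y'(k_v)$ is then such that $R(x_v)$ is a norm. By Witt's theorem, $x_v$ lies on a line $\ell_v\in\calL(k_v)$.

Choose $\ell\in\calL(k)$, close to $\ell_v$ for all $v\in S'$, such that $\Psi=R|_\ell$ is irreducible. For $v\in S'$ the line $\ell$ has a $k_v$-point close to $x_v$, at which $\Psi$ is a norm. Let $x_0$ represent a $k$-point of $\ell$ with $h(x_0)=0$. Since $\Psi$ is irreducible, $\Psi(x_0)\neq0$. By \eqref{eq:Ronh}, $\Psi(x_0)$ is a norm at every $v\notin S'$. Lemma~\ref{lem:chatelet} now gives a $k$-rational vector $x$ on $\ell$, close to $x_0$ at all $v\in S$, such that $R(x)$ is a norm. Then $z=\sigma(x)/Q_1(x_0)\in\widehat Y(k)$ is close to $w$ at all $v\in S$, and $\Lambda(z)$ is a norm.

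\medskip
In both cases $z$ lies in $\widehat Y^\circ$, because it is close to $w$ in some completion. It therefore gives the required point of $W$. \qed

\section{Descent on the variety of lines}\label{sec:descent}

We return to the notation of Section~\ref{sec:normal}, which provides $L,F,\eps,\eps'$ and, if $r=3$, $\tau$. Each choice of $\delta\in L^\times$ and $\delta'\in F^\times$ then defines a variety $W$ and a quadratic form $Q_0$ as in Section~\ref{sec:norm}.

The following descent argument is standard; compare \cite{CTSk}. It uses Harari's formal lemma \cite{Harari}, in the form given in \cite[Section 13.4]{CTS}. Let $Z$ be a smooth projective geometrically integral $k$-variety, $U\subset Z$ a dense open subset and $\mathcal B\subset\Br(U)$ a finite subgroup. Suppose that $(P_v)\in Z(\A_k)^{\Br}$, with $P_v\in U(k_v)$ for $v$ in a finite set $S$. The lemma states that some point of $U(\A_k)$ is orthogonal to $\mathcal B$ and agrees with $(P_v)$ at the primes of $S$.

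\begin{prop}\label{prop:descent}
Let $(y_v)\in\calG(\A_k)^{\Br}$, and let $S$ be a finite set of primes such that $\pi(y_v)\in\A^1-\scrS$ for $v\in S$. There exist $\delta\in L^\times$, $\delta'\in F^\times$ and, for every $v$, a point $(a_v,b_v,z_v,z'_v)\in W(k_v)$ with $b_v\ne0$, such that the following hold with $t_v=a_v/b_v$.
\begin{enumerate}
\item\label{d:local} For all $v$ we have $t_v\notin\scrS$ and $\calG_{t_v}(k_v)\neq\emptyset$. For $v\in S$ we have $t_v=\pi(y_v)$.
\item\label{d:form} For all $v$ we have $Q_0\simeq b_v\Phi_{t_v}$ over $k_v$.
\item\label{d:global} For every $(a,b,z,z')\in W(k)$ with $b\ne0$, the fiber $\calG_{a/b}$ is isomorphic to $\PP^3_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U=\pi^{-1}(\A^1-\scrS)\times\G_m\subset\calG\times\PP^1$. Let $b$ be the coordinate on $\G_m$ and put $a=bt$. Write $L$ as a product of fields $L_i$, and let $\mathcal B\subset\Br(U)$ be generated by the classes
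\[
\Cor_{L_i/k}(\eps,a-b\theta)\qquad\text{and}\qquad\Cor_{F/k}(\eps',\lambda(a,b)).
\]
Since $\Br(\calG\times\PP^1)=\Br(\calG)$, the formal lemma applies to the adelic point $(y_v,1)$. It gives a point of $U(\A_k)$ orthogonal to $\mathcal B$ whose coordinates $(a_v,b_v)$ satisfy \eqref{d:local}.

Orthogonality means that the idele $(a_v-b_v\theta)_v$ of $L_i$ is killed by the character attached to $L_i(\sqrt\eps)$, and that the idele $(\lambda(a_v,b_v))_v$ of $F$ is killed by the character attached to $F(\sqrt{\eps'})$. By class field theory, each of these ideles is a principal idele times a norm. This defines $\delta$, $\delta'$ and the $z_v,z_v'$.

Multiplication by $z_v$ in $L[\sqrt\eps]\otimes k_v$ gives the isometry in \eqref{d:form}, because $\delta N_\eps(z_vz)=b_v(t_v-\theta)N_\eps(z)$.

For \eqref{d:global}, consider the class $\Cor_{L/k}(\eps,a-b\theta)+\Cor_{F/k}(\eps',\lambda(a,b))$. As $\eps_\scrS$ has square norm, it depends only on $t=a/b$. By Proposition~\ref{prop:CV}\eqref{CV:geom} it has the same residues on $\A^1$ as $c(q_t)$. So the two classes differ on $\A^1-\scrS$ by a constant $A_0\in\Br(k)$. At a point of $W$ with $b\ne0$, over any extension of $k$, the class $c(q_{a/b})$ is therefore the image of
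\[
A_0+\Cor_{L/k}(\eps,\delta)+\Cor_{F/k}(\eps',\delta')\in\Br(k).
\]
By \eqref{d:local} this element vanishes over every $k_v$, so it is zero.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem~\ref{thm:density}}
Take $\scrT\in\scrS(k)$, so that $r=4$. Let $(y_v)\in\calG(\A_k)^{\Br}$ and let $S$ be a finite nonempty set of primes. Since $\Br(\calG)/\Br_0(\calG)$ is finite, we may move the $y_v$ slightly and assume that $\pi(y_v)\in\A^1-\scrS$ for $v\in S$.

Apply Proposition~\ref{prop:descent}. By its parts \eqref{d:local} and \eqref{d:form} and Lemma~\ref{lem:witt4}, the form $Q_0$ has Witt index at least $3$ over every $k_v$. By the Hasse-Minkowski theorem the same is true over $k$. Theorem~\ref{thm:norm} then gives a point of $W(k)$ such that $t=a/b$ is close to $\pi(y_v)$ for $v\in S$.

As $\pi$ is smooth at $y_v$, the implicit function theorem gives points of $\calG_t(k_v)$ close to $y_v$ for $v\in S$. By Proposition~\ref{prop:descent}\eqref{d:global} we have $\calG_t\simeq\PP^3_k$, so these points can be simultaneously approximated by a point of $\calG_t(k)$. \qed

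\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:CV}\eqref{CV:geom} we must show that $\calG(k)\ne\emptyset$. Case~\eqref{case:221} is immediate from Theorem~\ref{thm:density}. In case~\eqref{case:always} it likewise suffices to know that $\calG(\A_k)^{\Br}\ne\emptyset$. For type $(4,1)$ this follows from parts \eqref{CV:local} and \eqref{CV:Br} of Proposition~\ref{prop:CV}, because $\scrS$ has no subscheme of degree $2$. For the other three types we have $\#\scrS(k)\ge2$, and it is \cite[Theorem 1]{CW}.

Now consider case~\eqref{case:32}, so that $r=3$. We first choose points $y_v\in\calG(k_v)$ above $\A^1-\scrS$ such that
\begin{equation}\label{eq:goodvalue}
\beta_\scrT(y_v)=\calC_\scrT\in\Br(k_v)\qquad\text{whenever }d\in k_v^{\times2}.
\end{equation}
If $d\notin k_v^{\times2}$, take any point of $\calG(k_v)$. If $d\in k_v^{\times2}$ and $\eps'$ is not a square in $F\otimes k_v$, use Proposition~\ref{prop:CV}\eqref{CV:value}. Finally, suppose that $\eps'$ is a square in $F\otimes k_v$, so that $\beta_\scrT$ vanishes over $k_v$. At each prime of $F$ above $v$, the nondegenerate part of $q_\scrT$ is similar to the norm form of a quaternion algebra. Its Clifford invariant is thus nonzero exactly when $\calQ_\scrT$ has no smooth local point. Corestriction preserves local invariants, so our hypothesis gives $\calC_\scrT=0$ over $k_v$, and again any point will do. In all cases a small perturbation places $y_v$ above $\A^1-\scrS$.

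The adelic point $(y_v)$ lies in $\calG(\A_k)^{\Br}$. Indeed, $\scrT$ is the only subscheme of $\scrS$ of degree $2$. If $d\notin k^{\times2}$, then $\Br(\calG)=\Br_0(\calG)$ by Proposition~\ref{prop:CV}\eqref{CV:Br}. Otherwise the quotient is generated by $\beta_\scrT$, and by \eqref{eq:goodvalue} the $\beta_\scrT(y_v)$ are the localizations of the global class $\calC_\scrT$.

Let $S$ be a finite set of primes containing the archimedean and dyadic ones. Take it so large that, outside $S$, the polynomials $f$ and $g$ are integral, the discriminant of $fg$ and the elements $\eps,\eps'$ are units, and the nondegenerate part of $q_\scrT$ is unimodular. Apply Proposition~\ref{prop:descent}. We claim that $\Phi_{t_v}$ has Witt index at least $2$ for every $v$.

If $d\notin k_v^{\times2}$, this follows from Lemma~\ref{lem:witt3}\eqref{w3:a}, since a form of rank $4$ and nonsquare determinant over a local field is isotropic. Suppose that $d\in k_v^{\times2}$. By the same lemma it is enough to show that the ternary form $\phi_{t_v}$ is isotropic, that is, $c(\phi_{t_v})=0$. As $c(q_{t_v})=0$, Lemma~\ref{lem:witt3}\eqref{w3:b} gives
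\begin{equation}\label{eq:cphi}
c(\phi_{t_v})=(e,g(t_v))+\calC_\scrT .
\end{equation}
For $v\in S$ this vanishes by \eqref{eq:goodvalue}. Let $v\notin S$. If $t_v$ is not integral, or if $f(t_v)$ is a unit, then $\phi_{t_v}$ is similar to a unimodular form and so is isotropic. Otherwise $t_v$ is integral and $g(t_v)$ is a unit. Then $(e,g(t_v))=\Cor_{F\otimes k_v/k_v}(\eps',t_v-\tau)$ and $\calC_\scrT$ both vanish by the choice of $S$. This proves the claim.

By Proposition~\ref{prop:descent}\eqref{d:form} and the Hasse-Minkowski theorem, $Q_0$ has Witt index at least $2$ over $k$. Theorem~\ref{thm:norm} gives a point of $W(k)$ with $b\neq0$, and Proposition~\ref{prop:descent}\eqref{d:global} gives a point of $\calG(k)$. \qed

\section{Complements and Remarks}

\subsection{Prescribing the quadratic field locally}
The approximation statement in Theorem~\ref{thm:density} gives control over the field of definition of the quadratic point.

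\begin{cor}\label{cor:fields}
Suppose that $\scrS(k)\ne\emptyset$ and $\Br(\calG)=\Br_0(\calG)$, as is the case when $X$ has type $(4,1)$. Let $S$ be a finite set of primes, and for $v\in S$ let $K_v$ be a quadratic \'etale $k_v$-algebra with $X(K_v)\neq\emptyset$. Then there is a quadratic field extension $K/k$ with $X(K)\neq\emptyset$ and $K\otimes k_v\simeq K_v$ for all $v\in S$.
\end{cor}
\begin{proof}
After adding a prime to $S$ we may assume that some $K_v$ is a field. For $v\in S$, the Weil restriction of $X_{K_v}$ to $k_v$ is smooth and geometrically integral and has a $k_v$-point, so its $k_v$-points are Zariski dense. A general one spans a line that lies on a member of the pencil and meets $X$ in a copy of $\Spec K_v$. This gives a point $y_v\in\calG(k_v)$, and the lines near $y_v$ also meet $X$ in a copy of $\Spec K_v$. Now approximate the $y_v$ using Proposition~\ref{prop:CV}\eqref{CV:local} and Theorem~\ref{thm:density}.
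\end{proof}

\begin{example}
Let $(m_{ij})$ be a symmetric $4\times4$ matrix over $\Q$ whose characteristic polynomial is separable and is not a product of two irreducible quadratics. The surface
\[
x_1^2+x_2^2+x_3^2+x_4^2=0,\qquad x_0^2=\sum_{i,j=1}^4m_{ij}x_ix_j
\]
has no real points, and its evident singular quadric has no smooth real points. By Theorem~\ref{thm:main}\eqref{case:always} it has a point over some imaginary quadratic field.
\end{example}

\subsection{The cases that remain open}\label{sec:open}
Suppose that $X$ has type $(3,2)$ and that the hypothesis of Theorem~\ref{thm:main}\eqref{case:32} fails at a prime $v$. Then $\eps'$ is a square in $F\otimes k_v$ and $\calC_\scrT\ne0$ over $k_v$. By \eqref{eq:cphi}, $\phi_t$ is anisotropic for every $t\in(\A^1-\scrS)(k_v)$ with $\calG_t(k_v)\ne\emptyset$. So for every choice of adelic point the quadric $Y$ contains no line over $k_v$, and Theorem~\ref{thm:norm} does not apply. In the examples of \cite{CV2} this happens at $v=2$ and there is no quadratic point. When it happens and $\calG(\A_k)^{\Br}\ne\emptyset$, Schinzel's hypothesis predicts a quadratic point, but our method does not produce one. For type $(5)$ the norm equations do not split into two parts as in \eqref{eq:W}, so the construction of Section~\ref{sec:norm} is not available.

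\end{document}
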